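\documentclass[journal,12pt,onecolumn]{IEEEtran}
\usepackage{cite,amsmath,amssymb}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\re}{Re}
\newcommand{\E}{\mathbb{E}}
\newcommand{\CN}{\mathcal{CN}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\vv}[1]{\underline{#1}}
\newcommand{\mm}[1]{\mathbf{#1}}
\newcommand{\Cnc}{C_{\mathrm{nc}}}
\newcommand{\Cco}{C_{\mathrm{coop}}}
\newcommand{\SINR}{\mathrm{SINR}}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}{Remark}

\begin{document}
\title{Pilot Contamination and Capacity in Multi-Cell TDD Systems with Stationary Fading}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper studies the downlink capacity of a multi-cell time division duplex (TDD) system with $M$ antennas per base station, fixed transmit powers, spatially white Rayleigh fading, and no free channel knowledge. With independent fading blocks, pilot contamination makes the rates of conventional precoders saturate in $M$. The paper shows that the behavior is very different when the fading is a stationary process in time. For Clarke's Doppler spectrum with coherence time $T\le M$, the capacity per cell is of order $\sqrt{MT\log(2+M/T)}$, with constants that do not depend on $M$, $T$ or the number of cells. For an autocorrelation that decays as the lag to the power $-\gamma$, with $\gamma>1/2$, it is of order $M^{1/(2\gamma+1)}$. For every bounded spectrum it is determined within a factor of order $\log M$. These rates are achieved by random pilots and conjugate beamforming, without cooperation between cells. The upper bounds hold for every protocol that meets the per-cell peak power constraints, including protocols with feedback, adaptive training, and full cooperation among all base stations and among all users. Under the classical mobile fading model, pilot contamination therefore costs at most a constant factor, and the coherence time does not cap the number of users served.
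\end{abstract}

\section{Introduction}
\label{sec:intro}

Large antenna arrays at the base stations are now a standard part of cellular networks. They are useful only to the extent that the base stations know the channel. In TDD systems this knowledge comes from uplink training and reciprocity, at a cost that does not grow with the number of antennas $M$. Two limits are usually attached to this architecture. The coherence time restricts the number of users that can be trained \cite{M06}. Moreover, pilots must be reused across cells, so each beam is partly aimed at users in other cells. Jose, Ashikhmin, Marzetta and Vishwanath \cite{JAMV} analyzed this \emph{pilot contamination} and showed that the rates of conjugate beamforming saturate as $M$ grows. Marzetta \cite{M10} made the saturation level the basis of the theory of massive MIMO.

Both limits were derived for a channel that is forgotten at the end of each coherence block. Block fading is an approximation to a stationary process, for which the classical model is that of Clarke \cite{Clarke}. The approximation discards the correlation at lags beyond the coherence time. This correlation is small, but a large array multiplies its square by $M$. It is therefore not clear that the two limits survive, or what replaces them.

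In this paper, we determine how the downlink capacity grows with $M$ in stationary fading. Let $\Cnc$ be the capacity per cell without cooperation or feedback. Let $\Cco$ be the capacity per cell when all base stations act as one terminal, all users act as another, and the two interact freely over the channel. Our main result, Theorem~\ref{th:clarke}, states that for Clarke's model with coherence time $T\le M$,
\begin{equation}
\label{eq:main}
\Cnc\asymp\Cco\asymp\sqrt{MT\log(2+M/T)},
\end{equation}
uniformly in the number of cells. Theorems~\ref{th:power} and~\ref{th:bounded} give the corresponding laws for power-law correlation and for all bounded Doppler spectra. For example, a flat band-limited spectrum gives the order $M^{1/3}$, whereas fading with finite memory gives at most $\log M$.

The mechanism can be seen with two cells and one user in each. Let $\vv h_1(t)$ and $\vv h_2(t)$ be the channels from the two users to the first base station, and let $r(d)$ be their autocorrelation, taken to be real. Suppose that the second user reverses the sign of its pilot between two frames. Apart from noise, the base station receives
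\[
\vv y(t-1)=\vv h_1(t-1)-\vv h_2(t-1),\qquad \vv y(t)=\vv h_1(t)+\vv h_2(t).
\]
The beam $\vv y(t)+\vv y(t-1)/r(1)$ has mean gain $2M$ towards the first user and zero towards the second, however small $r(1)\ne0$ is. Every lag with nonzero correlation thus supplies a pilot dimension, paid for in array gain. When $k$ users share the power, lag $d$ is fully useful if $M|r(d)|^2\ge k$, and weaker lags contribute in proportion to their energy. The capacity is essentially the largest $k$ for which there are $k$ useful dimensions.

Most of our work goes into showing that nothing does better. An interactive protocol can correlate its inputs with the fading; for instance, the users can echo what they receive. The outputs are then not Gaussian given the messages. We prove a relative entropy inequality for adaptively observed Gaussian models that avoids any analysis of the underlying Kalman filter. We then construct low-rate side information with which the users could predict their next outputs almost as well as the base stations can.

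\subsection{Related Work}

Several ways of removing the saturation in block fading are known. Pilot contamination precoding \cite{AM12} requires the base stations to share data. Blind subspace methods \cite{MCV} require long coherence blocks. Yin et al.\ \cite{Yin} separate users by their spatial covariance matrices. Bj\"ornson, Hoydis and Sanguinetti \cite{BHS} proved that a fixed set of users attains rates of order $\log M$ when these matrices are asymptotically linearly independent. Nam et al.\ \cite{Nam} obtained multiplexing gains beyond the coherence limit under strong spatial correlation. The last three results rely on spatial structure, which is absent from the model of \cite{JAMV} and from ours.

Time variation has mostly been studied as an impairment, under the name of channel aging \cite{TH}. Kong et al.\ \cite{Kong} showed that aging does not change the power scaling law of large arrays. The works closest to our transmission scheme put temporal correlation to use. S{\o}rensen and de Carvalho \cite{SdC} combine pilot hopping with a Kalman filter to average out contamination, and our scheme is a version of their idea. Luo and Zhang \cite{LZ} separate users by shifting their Doppler spectra. Deng et al.\ \cite{Deng} train users intermittently in order to serve more of them. To our knowledge, these works give neither a growth law for the capacity nor a converse.

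Among converse results, Lapidoth \cite{Lap} showed that the high-SNR capacity of a single-antenna channel is sensitive to the fading spectrum. Gomez-Cuba et al.\ \cite{GC} found a square-root law in the number of receive antennas for a one-way wideband channel with block fading. Our lags play a role somewhat like that of their subchannels. Our converse uses three standard tools: auxiliary output distributions \cite{LM}, random sketches of inner products \cite{AMS}, and the method of mixtures for self-normalized martingales \cite{APS}.

\subsection{Organization}
Section~\ref{sec:model} gives the system model and Section~\ref{sec:scheme} the communication scheme. Section~\ref{sec:pc} analyzes pilot contamination under this scheme. Section~\ref{sec:upper} proves the upper bound. Section~\ref{sec:scaling} combines the two into capacity laws, and Section~\ref{sec:conc} concludes.

\subsection{Notation}
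Matrices are bold and vectors are underlined. The Hermitian transpose is $(\cdot)^\dagger$, the Frobenius norm is $\|\cdot\|_F$, and relative entropy is $D(\cdot\|\cdot)$. Logarithms are natural. We write $X\lesssim Y$ if $X\le CY$ for a constant $C$, and $X\asymp Y$ if also $Y\lesssim X$. Unless stated otherwise, constants depend only on the four parameters $p_f,p_r,b,B$ defined below.

\section{Multi-Cell TDD System Model}
\label{sec:model}

There are $L$ cells. Each has a base station with $M$ antennas and $M$ single-antenna users, any of which may be left idle. User $u$ belongs to cell $l(u)$. Its channel to base station $l$ in frame $t$ is $\sqrt{\beta_{ul}}\,\vv h_{ul}(t)\in\mathbb C^M$. The entries of all the $\vv h_{ul}$ are independent copies of a stationary, circularly symmetric Gaussian process $h(t)$ with
\[
r(d)=\E\big[h(t+d)\overline{h(t)}\big]=\int_{-1/2}^{1/2}e^{2\pi i fd}S(f)\,df,\qquad r(0)=1.
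\]
The Doppler spectrum $S$ is known, and the realizations of the fading are not. Independent block fading is the case $S\equiv1$.

The large-scale coefficients are fixed. With $\bar\beta_{jl}=\max_{u:\,l(u)=j}\beta_{ul}$, we assume that
\begin{equation}
\label{eq:beta}
\beta_{u\,l(u)}\ge b>0,\qquad \sum_l\bar\beta_{jl}\le B,\qquad \sum_j\bar\beta_{jl}\le B.
\end{equation}
These conditions hold uniformly in $L$ for a regular planar layout with a bounded path-loss function of exponent greater than two and bounded shadowing. Cross gains may be as large as direct gains.

Each frame consists of an uplink symbol followed by a downlink symbol:
\begin{align}
\vv y_l(t)&=\sum_u\sqrt{\beta_{ul}}\,s_u(t)\,\vv h_{ul}(t)+\vv w_l(t),\\
z_u(t)&=\sum_l\sqrt{\beta_{ul}}\,\vv x_l(t)^\dagger\vv h_{ul}(t)+\eta_u(t).
\end{align}
The noise entries are i.i.d.\ $\CN(0,1)$. In every frame and every cell, the inputs satisfy
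\begin{equation}
\label{eq:power}
\|\vv x_l(t)\|^2\le p_f,\qquad \sum_{u:\,l(u)=l}|s_u(t)|^2\le p_r .
\end{equation}
We write $\vv s(t),\vv z(t),\vv\eta(t)$ for the vectors indexed by all users, and $\mm D_l=\diag\{(\beta_{ul})_u\}$. From (\ref{eq:beta}) and (\ref{eq:power}),
\begin{equation}
\label{eq:sums}
\tr\mm D_l\le BM,\qquad \|\mm D_l^{1/2}\vv s(t)\|^2\le Bp_r,\qquad
\Big\|\sum_l\mm D_l^{1/2}\vv v_l\Big\|^2\le B\sum_l\|\vv v_l\|^2,
\end{equation}
where the last inequality holds for any vectors $\vv v_l$ by Cauchy--Schwarz.

Capacity means the largest downlink sum rate, in nats per frame and divided by $L$, that is achievable with vanishing error probability. Shared randomness is allowed. We consider two classes of protocols.
\begin{itemize}
\item For $\Cnc$, each base station knows only its own users' messages and its own received signals. The users send pilots that do not depend on anything they receive, and each user decodes alone.
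\item For $\Cco$, the downlink inputs in frame $t$ are arbitrary functions of all messages and all uplink outputs up to frame $t$. The uplink inputs are arbitrary functions of all earlier downlink outputs. One decoder sees all downlink outputs.
\end{itemize}
Clearly $\Cnc\le\Cco$.

\begin{remark}
The constraints (\ref{eq:power}) keep the power radiated in a cell fixed as more users are served. They are stricter than those of \cite{JAMV}, where powers are averaged and each user has its own budget. Our lower bounds therefore also hold under those constraints, while the upper bound uses (\ref{eq:power}). A protocol may leave either symbol of a frame silent, so the upper bound covers every duplexing schedule.
\end{remark}

\section{Communication Scheme}
\label{sec:scheme}

The scheme serves $k\le M$ users in each cell. It is specified by a finitely supported filter $c=(c_d)_{d\ge0}$ and a power back-off $\theta\in(0,1]$. Define
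\[
\chi=\sum_d\bar c_d\,r(d),\qquad Q=\E\Big|\sum_dc_d\,h(t-d)\Big|^2,\qquad F=\sum_d|c_d\,r(d)|^2 .
\]
We assume $\chi\neq0$. In this section and the next, $u$ and $v$ denote served users.

\subsection{Uplink Training}
Let $P=p_r/k$. User $u$ sends $s_u(t)=\sqrt P\,\psi_u(t)$, where the $\psi_u(t)$ are independent uniform signs. Its base station forms
\[
\hat{\vv h}_u(t)=\sum_dc_d\,\psi_u(t-d)\,\vv y_{l(u)}(t-d).
\]
No knowledge of the pilots of other cells is needed. The finitely many frames needed to fill the filter do not affect the rate.

\subsection{Downlink Transmission}
The data symbols $q_u(t)$ are also independent uniform signs. Base station $l$ computes the conjugate beamforming signal
\begin{equation}
\label{eq:x}
\vv x_l(t)=\alpha\sum_{v:\,l(v)=l}q_v(t)\,\hat{\vv h}_v(t),\qquad
\alpha^2=\frac{\theta p_f}{MkV},\qquad V=BPQ+(1+Bp_r)\|c\|^2 .
\end{equation}
This signal meets the power constraint on average. To meet (\ref{eq:power}), the base station stays silent whenever $\|\vv x_l(t)\|^2>p_f$. We call this the \emph{clipped} scheme.

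\subsection{Achievable Rates}
Let
\[
\varrho_u^2=\frac{|\E[q_uz_u]|^2}{\E|z_u|^2},\qquad \SINR_u=\frac{\varrho_u^2}{1-\varrho_u^2}.
\]
Under average power constraints, the usual worst-case noise bound is $\log(1+\SINR_u)$, as in \cite{JAMV}. For the clipped scheme, we use the fact that all rates below $\varrho_u^2/2$ are simultaneously achievable.

To see this, draw the codebooks at random and rotate $z_u$ so that $\E[q_uz_u]>0$. Fix $\varrho'<\varrho_u$. The decoder accepts a codeword $q$ of length $n$ if
\[
\sum_tq(t)\re z_u(t)\ge\varrho'\Big(n\sum_t|z_u(t)|^2\Big)^{1/2}.
\]
A Gaussian process with a spectral density is mixing, so $(q_u(t),z_u(t))$ is ergodic. Hence the true codeword is accepted with probability tending to one. Every other codeword is independent of $z_u$, and by Hoeffding's inequality it is accepted with probability at most $e^{-n\varrho'^2/2}$. The union bound proves the claim.

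\section{Pilot Contamination Analysis}
\label{sec:pc}

We first compute the moments of the received signal before clipping.

\begin{lemma}
\label{lem:mom}
The entries of $\hat{\vv h}_v$ have variance $V_v\le V$, so that $\E\|\vv x_l\|^2\le\theta p_f$. Moreover, $\E[q_uz_u]=\alpha M\sqrt P\,\beta_{u\,l(u)}\chi$, and
\begin{equation}
\label{eq:var}
\E|z_u|^2-|\E[q_uz_u]|^2=1+\alpha^2M\sum_v\beta_{u\,l(v)}V_v+\alpha^2M^2PF\sum_{v\ne u}\beta_{u\,l(v)}^2 .
\end{equation}
\end{lemma}
\begin{IEEEproof}
Let $l=l(v)$. For $u\ne v$, the products $\psi_u(t)\psi_v(t)$ are independent uniform signs over $t$. Hence
\[
V_v=P\beta_{vl}Q+\Big(1+P\sum_{u\ne v}\beta_{ul}\Big)\|c\|^2\le V.
\]
Given the pilots, $\hat{\vv h}_v^\dagger\vv h_{ul}(t)$ is a sum of $M$ independent products of jointly circular Gaussian variables. Its conditional mean is
\[
M\sqrt{P\beta_{ul}}\sum_d\bar c_d\,r(d)\,\psi_u(t-d)\psi_v(t-d).
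\]
This equals $M\sqrt{P\beta_{ul}}\,\chi$ if $u=v$, and has mean square $M^2P\beta_{ul}F$ otherwise. The conditional variance has mean $MV_v$. The contributions of different $v$ to $z_u$ are uncorrelated because the $q_v$ are independent. Summing them gives the result.
\end{IEEEproof}

The last term of (\ref{eq:var}) is the pilot contamination. It carries the same factor $M^2$ as the signal power, but it is proportional to $F$ rather than $|\chi|^2$. A filter spread over many lags makes $F$ much smaller than $|\chi|^2$. The next theorem expresses the trade-off through
\begin{equation}
\label{eq:ups}
\Upsilon(c,k)=\frac{k^2\|c\|^2+kQ+MkF}{M|\chi|^2}.
\end{equation}

\begin{theorem}
\label{th:ach}
Before clipping, every served user has $\SINR_u\gtrsim\theta/\Upsilon(c,k)$. If $\Upsilon(c,k)\le\Upsilon_0$, then $\Cnc\gtrsim k$, with a constant that also depends on $\Upsilon_0$.
\end{theorem}
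\begin{IEEEproof}
By (\ref{eq:beta}), the right side of (\ref{eq:var}) is at most $1+B\theta p_f+\alpha^2M^2PFkB^2$. Therefore
\[
\frac1{\SINR_u}\le\frac{(1+B\theta p_f)\,kV}{\theta p_fMPb^2|\chi|^2}+\frac{B^2kF}{b^2|\chi|^2}\lesssim\frac{\Upsilon(c,k)}{\theta}.
\]
If $\Upsilon\le\Upsilon_0$, it follows that $\varrho_u\ge c_1\sqrt\theta$ before clipping, where $c_1>0$ does not depend on $\theta$.

Each real coordinate of $\vv x_l$ is a polynomial $f$ of degree at most four in independent signs and real Gaussian variables. Hypercontractivity \cite{OD} gives $(\E f^4)^{1/2}\le81\,\E f^2$ for such polynomials. By Minkowski's inequality, $(\E\|\vv x_l\|^4)^{1/2}\le81\theta p_f$. Thus clipping occurs with probability at most $(81\theta)^2$.

Reversing all data signs in one cell reverses the signal of that cell and changes nothing else. So the contributions of different cells to $z_u$ are uncorrelated, with or without clipping, and clipping cannot increase $\E|z_u|^2$. Only cell $l(u)$ contributes to $\E[q_uz_u]$. By Cauchy--Schwarz, clipping changes this mean by at most $81\theta(\E|z_u|^2)^{1/2}$.

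After clipping we therefore have $\varrho_u\ge c_1\sqrt\theta-81\theta$. This is a positive constant for a suitable constant $\theta$. Each of the $k$ users in a cell then attains a constant rate.
\end{IEEEproof}

We can now say exactly when this scheme saturates.

\begin{corollary}
\label{cor:sat}
Fix $k$ and take $\theta=1$, without clipping. If $r(d)\ne0$ for infinitely many $d$, there are filters for which $\min_u\SINR_u\to\infty$ as $M\to\infty$, uniformly in $L$. If $r(d)\neq0$ for only $m$ lags $d\ge0$, then for every filter and every $M$,
\[
\SINR_u\le\frac{m\,\beta_{u\,l(u)}^2}{\sum_{v\ne u}\beta_{u\,l(v)}^2}.
\]
\end{corollary}
\begin{IEEEproof}
In the first case, set $c_d=1/\overline{r(d)}$ on $m$ lags with $r(d)\neq0$, and $c_d=0$ elsewhere. Then $\chi=F=m$, so $\Upsilon\to k/m$ as $M\to\infty$, and $m$ is arbitrary. In the second case, $|\chi|^2\le mF$, and we apply Lemma~\ref{lem:mom}.
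\end{IEEEproof}

\begin{remark}
For $m=k=1$, the second statement gives the interference-limited ceiling of \cite{JAMV}. A nonzero trigonometric polynomial cannot vanish on an interval, so every strictly band-limited spectrum falls under the first statement.
\end{remark}

\section{Upper Bound for Interactive Protocols}
\label{sec:upper}

Two lemmas are needed. The first is a standard covering argument. We use it to control quantities that involve inputs chosen after the noise or fading has been observed.

\begin{lemma}
\label{lem:net}
Let $\mathcal X\subset\mathbb C^N$ be a product of Euclidean unit balls. Let $\varphi$ be a random seminorm on $\mathbb C^N$, viewed as a real vector space, and let $Y$ be an integrable random variable. If $\E\, e^{\varphi(\vv x)^2-Y}\le1$ for every $\vv x\in\mathcal X$, then
\[
\E\sup_{\mathcal X}\varphi^2\le16N+4\,\E Y.
\]
In particular, let $\vv X(\vv x)$ be real-linear in $\vv x$. Suppose that for each $\vv x\in\mathcal X$ its entries are independent centered circular Gaussian variables, whose variances are at most $\lambda$ and sum to at most $\Lambda$. Then $\E\sup_{\mathcal X}\|\vv X\|^2\le32N\lambda+8\Lambda$.
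\end{lemma}
\begin{IEEEproof}
In the norm whose unit ball is $\mathcal X$, there is a $1/2$-net of $\mathcal X$ with at most $5^{2N}\le e^{4N}$ points. The supremum of $\varphi$ is at most twice its maximum on the net. By Jensen's inequality, the maximum of $\varphi^2-Y$ on the net has mean at most $4N$. For the second claim, take $\varphi^2=\|\vv X\|^2/(2\lambda)$ and $Y=\Lambda/\lambda$, and use $(1-y)^{-1}\le e^{2y}$ for $0\le y\le1/2$.
\end{IEEEproof}

The second lemma compares an adaptively observed Gaussian model with an approximation to it. Let $\vv g,\vv\nu_1,\dots,\vv\nu_N$ be independent $\CN(\vv0,\mm I)$ vectors, independent of a $\sigma$-field $\cF_0$. Let
\[
\vv v_i=\mm A_i\vv g+\vv\nu_i,\qquad \cF_i=\sigma(\cF_0,\vv v_1,\dots,\vv v_i),
\]
where $\mm A_i$ is bounded and $\cF_{i-1}$-measurable. Stack the blocks, and put $\mm\Sigma=\mm I+\mm A\mm A^\dagger$. We call $\mm\Sigma$ the \emph{nominal covariance}. It is random, and it would be the covariance of $\vv v$ if $\mm A$ were fixed.

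The approximation consists of a vector $\vv m$ and a Hermitian matrix $\hat{\mm\Sigma}\succeq\frac12\mm I$, both with finite moments of all orders. We require the blocks $\vv m_i$ and $\hat{\mm\Sigma}_{ij}$, $j\le i$, to be $\cF_{i-1}$-measurable. Let $P_i$ be the law of $\vv v_i$ given $\cF_{i-1}$. Let $Q_i$ be the conditional law of block $i$ of a $\CN(\vv m,\hat{\mm\Sigma})$ vector, given that its earlier blocks equal $\vv v_1,\dots,\vv v_{i-1}$. In forming $Q_i$, we treat $\vv m$ and $\hat{\mm\Sigma}$ as constants. The result depends only on $\cF_{i-1}$-measurable quantities.

\begin{lemma}
\label{lem:kl}
Let $\mm E=\mm\Sigma-\hat{\mm\Sigma}$ and $\vv b_i=\E\big[\sum_{j<i}\mm E_{ij}\vv\nu_j\,\big|\,\cF_{i-1}\big]$. Then
\[
\sum_i\E\,D(P_i\|Q_i)\le2\,\E\|\mm E\|_F^2+2\sum_i\E\|\vv b_i-\vv m_i\|^2 .
\]
\end{lemma}
\begin{IEEEproof}
Given $\cF_i$, the likelihood of $\vv g$ is proportional to $\prod_{j\le i}\exp(-\|\vv v_j-\mm A_j\vv g\|^2)$. All posterior and predictive laws are thus the same as for a fixed $\mm A$. In particular, given $\cF_N$, the noise $\vv\nu$ has mean $\hat{\vv\nu}=\mm\Sigma^{-1}\vv v$ and covariance $\mm I-\mm\Sigma^{-1}$. The same holds for the first $i-1$ blocks given $\cF_{i-1}$.

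Multiplying the conditional densities shows that the left side of the lemma is the mean of
\[
\log\det\hat{\mm\Sigma}-\log\det\mm\Sigma+(\vv v-\vv m)^\dagger\hat{\mm\Sigma}^{-1}(\vv v-\vv m)-\vv v^\dagger\mm\Sigma^{-1}\vv v .
\]
Substitute $\vv v-\vv m=\hat{\mm\Sigma}\hat{\vv\nu}+(\mm E\hat{\vv\nu}-\vv m)$. The last two terms become
\[
\hat{\vv\nu}^\dagger\mm E\hat{\vv\nu}-2\re\hat{\vv\nu}^\dagger\vv m+(\mm E\hat{\vv\nu}-\vv m)^\dagger\hat{\mm\Sigma}^{-1}(\mm E\hat{\vv\nu}-\vv m).
\]
The block $\vv\nu_i$ is independent of $(\cF_0,\vv g,\vv\nu_1,\dots,\vv\nu_{i-1})$. Hence $\E[\hat{\vv\nu}^\dagger\vv m]=\E[\vv\nu^\dagger\vv m]=0$ and $\E[\vv\nu^\dagger\mm E\vv\nu]=\E\tr\mm E$. It follows that
\[
\E[\hat{\vv\nu}^\dagger\mm E\hat{\vv\nu}]=\E\tr\mm E-\E\tr\{\mm E(\mm I-\mm\Sigma^{-1})\}=\E\tr\{\mm E\mm\Sigma^{-1}\}.
\]
By concavity, $\log\det\hat{\mm\Sigma}-\log\det\mm\Sigma+\tr\{\mm E\mm\Sigma^{-1}\}\le0$. Using $\hat{\mm\Sigma}^{-1}\preceq2\mm I$ and then Jensen's inequality, we obtain
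\[
\sum_i\E\,D(P_i\|Q_i)\le2\,\E\|\mm E\hat{\vv\nu}-\vv m\|^2\le2\,\E\|\mm E\vv\nu-\vv m\|^2 .
\]

Consider block $i$ of $\mm E\vv\nu-\vv m$. For $j\ge i$, the matrix $\mm E_{ij}$ is $\cF_{j-1}$-measurable. So the terms $\mm E_{ij}\vv\nu_j$, $j\ge i$, are orthogonal to each other and to the rest, and they contribute $\sum_{j\ge i}\E\|\mm E_{ij}\|_F^2$. Given $\cF_{i-1}$, the rest has mean $\vv b_i-\vv m_i$. Its total variance is at most $\sum_{j<i}\|\mm E_{ij}\|_F^2$, because the posterior covariance of the noise is at most $\mm I$. Summing over $i$ completes the proof.
\end{IEEEproof}

We now state the main result of this section. It allows the peaks of the spectrum and the strongest lags to be treated separately.

\begin{theorem}
\label{th:upper}
Write $S=S_1+S_2$, where $S_1,S_2\ge0$ and $S_1$ is square integrable. Let $\rho(d)$ be the autocorrelation corresponding to $S_1$, and let $\sigma^2=\int S_2$. Let $1\le k\le M$, let $\cJ$ be a set of at most $M$ nonnegative integers, and put $a=\sum_{d\in\cJ}|\rho(d)|$. Then $\Cco\lesssim\Psi$, where
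\begin{equation}
\label{eq:psi}
\Psi=k+M\sigma^2+\sum_{d\in\cJ}\log\Big(2+\frac{M|\rho(d)|^2}{k}\Big)+\frac Mk\sum_{d\ge0,\,d\notin\cJ}|\rho(d)|^2+(1+a^2)\log2M .
\end{equation}
\end{theorem}

\begin{IEEEproof}
Since $|\rho(d)|\le1$ and $k\le M$, we have
\begin{equation}
\label{eq:easy}
|\cJ|\lesssim\Psi,\qquad\sum_{d\ge0}|\rho(d)|^2\lesssim\Psi,\qquad\sum_{d\ge0}\log\Big(1+\frac{M|\rho(d)|^2}k\Big)\le\Psi.
\end{equation}
Consider a protocol with $n$ frames and a uniform message $W$. Fixing a best realization of its randomness, we may assume that it is deterministic. In frame $t$, sums over lags are restricted to $d<t$. We introduce auxiliary variables $\mm\Phi,\vv\zeta_l(t),\vv\zeta'_l(t)$ below. They have i.i.d.\ $\CN(0,1)$ entries, are independent of everything else, and are not used by the protocol.

\emph{Step 1: The Gaussian model.}
Write $\vv h_{ul}=\vv h_{ul}^{(1)}+\vv h_{ul}^{(2)}$, with independent parts of spectra $S_1$ and $S_2$. Let $\cF_0$ be generated by $W$, all of $\vv h^{(2)}$, and the auxiliary variables. Subtract the contribution of $\vv h^{(2)}$ from the outputs, and call the results $\vv y'(t)$ and $\vv z'(t)=\vv z(t)-\vv o(t)$. Here
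\[
o_u(t)=\sum_l\sqrt{\beta_{ul}}\,\vv x_l(t)^\dagger\vv h^{(2)}_{ul}(t).
\]
For fixed inputs, the $LM$ entries of $\vv o(t)$ are independent Gaussian variables of variance at most $\sigma^2Bp_f$. Lemma~\ref{lem:net}, applied to a product of $L$ balls in $\mathbb C^M$, gives
\begin{equation}
\label{eq:o}
\E\|\vv o(t)\|^2\lesssim LM\sigma^2.
\end{equation}

The sequence $\vv y'(1),\vv z'(1),\vv y'(2),\dots$ has the form required in Lemma~\ref{lem:kl}, with $\vv g$ generating $\vv h^{(1)}$. The nominal covariance between distinct users is zero. Its other entries involving downlink outputs are
\begin{align}
\mm\Sigma\big[z'_u(t),z'_u(t')\big]&=1_{\{t=t'\}}+\rho(t-t')\sum_l\beta_{ul}\,\vv x_l(t)^\dagger\vv x_l(t'),\label{eq:zz}\\
\mm\Sigma\big[z'_u(t),\vv y'_l(t')\big]&=\rho(t-t')\,\beta_{ul}\,\overline{s_u(t')}\,\vv x_l(t)^\dagger.\label{eq:zy}
\end{align}
Let $\E_t$ denote conditional expectation given $\cF_0$ and all outputs preceding $\vv z'(t)$. In the next two steps, we construct side information that is given to the decoder just before $\vv z(t)$.

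\emph{Step 2: Describing the covariance (\ref{eq:zz}).}
Put
\[
\delta=\frac1{4B},\qquad\epsilon=\frac1{8B(1+a)},\qquad\kappa=\big\lceil k+C_0(1+a^2)\log2M\big\rceil,
\]
where $C_0$ is a large constant. Let $\mm\Phi$ be of size $\kappa\times M$. The first piece of side information is the sketch $\vv U_l(t)=\mm\Phi\vv x_l(t)+\sqrt\delta\,\vv\zeta_l(t)$. Define its error by
\[
e_l(t,t')=\vv x_l(t)^\dagger\vv x_l(t')+\delta1_{\{t=t'\}}-\kappa^{-1}\vv U_l(t)^\dagger\vv U_l(t').
\]
Given the inputs, $e_l(t,t')$ is an average of $\kappa$ i.i.d.\ centered products of two Gaussian variables, each of variance at most $p_f+\delta$. Such products are sub-exponential. Bernstein's inequality \cite{Ver} bounds the probability that $|e_l|>\epsilon$ by $4\exp(-c_2\kappa\epsilon^2)$ for a constant $c_2>0$. For large enough $C_0$, we thus have
\begin{equation}
\label{eq:e}
\E|e_l|^2\lesssim1/\kappa,\qquad\E|e_l|^8\lesssim1,\qquad\Pr\{|e_l|>\epsilon\}\lesssim M^{-16}.
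\end{equation}

The second piece of side information corrects the lags $d\in\cJ$. If $|e_l(t,t-d)|\le\epsilon$, obtain $\Delta_l(t,t-d)$ from $\rho(d)e_l(t,t-d)$ by rounding its real and imaginary parts towards zero to multiples of $M^{-1/2}$. Otherwise, and for $d\notin\cJ$, set $\Delta_l(t,t-d)=0$. Extend $\Delta_l$ to a Hermitian matrix, and let
\[
\hat K_l(t,t')=\rho(t-t')\big(\kappa^{-1}\vv U_l(t)^\dagger\vv U_l(t')-\delta1_{\{t=t'\}}\big)+\Delta_l(t,t').
\]
By the Schur product theorem, the matrix with entries $\rho(t-t')\vv U_l(t)^\dagger\vv U_l(t')$ is positive semidefinite. The absolute row sums of $\Delta_l$ are at most $2\epsilon a\le\delta$. Hence $\hat{\mm K}_l\succeq-2\delta\mm I$, and
\begin{equation}
\label{eq:psd}
\mm I+\sum_l\beta_{ul}\hat{\mm K}_l\succeq\tfrac12\mm I\quad\text{for every }u.
\end{equation}

The remaining error is
\[
f_l(t,t')=\rho(t-t')\vv x_l(t)^\dagger\vv x_l(t')-\hat K_l(t,t')=\rho(t-t')e_l(t,t')-\Delta_l(t,t').
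\]
Fix $l$ and $t$, and write $f_d=f_l(t,t-d)$. We claim that
\begin{equation}
\label{eq:f}
\sum_{d\ge0}\E|f_d|^2\lesssim\frac\Psi M,\qquad
\E\Big\|\mm D_l^{1/2}\sum_{d\ge1}f_d\,\vv\eta(t-d)\Big\|^2\lesssim\Psi .
\end{equation}

First take $d\in\cJ$. Split $f_d=f'_d+f''_d$, where $f_d'$ is supported on the event $|e_l|\le\epsilon$ and $f_d''$ on its complement. Then $|f'_d|^2\le2/M$, and $\E|f''_d|^4\lesssim M^{-8}$ by (\ref{eq:e}). So these lags contribute $\lesssim|\cJ|/M$ to the first sum in (\ref{eq:f}).

For the second sum, form the matrix with columns $\mm D_l^{1/2}\vv\eta(t-d)$, $d\in\cJ\setminus\{0\}$. By Lemma~\ref{lem:net}, its squared operator norm has mean $\lesssim M+|\cJ|\lesssim M$. The $f'_d$ therefore contribute $\lesssim|\cJ|$. Bounding the operator norm by the Frobenius norm and using Cauchy--Schwarz, the $f''_d$ contribute $\lesssim(|\cJ|M)(|\cJ|M^{-4})\lesssim1$.

Now take $d\notin\cJ$. By (\ref{eq:e}), these lags contribute $\lesssim\kappa^{-1}\sum_{d\notin\cJ}|\rho(d)|^2\le\Psi/M$ to the first sum. For the second, fix $u$ and put $\omega_d=\rho(d)\eta_u(t-d)$. With sums over $d\ge1$, $d\notin\cJ$, let
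\[
\vv X=\sum_d\omega_d\,\vv x_l(t-d),\qquad\vv Z=\sum_d\omega_d\,\vv\zeta_l(t-d).
\]
Then
\[
\sum_df_d\,\eta_u(t-d)=\vv x_l(t)^\dagger\vv X-\kappa^{-1}\vv U_l(t)^\dagger\big(\mm\Phi\vv X+\sqrt\delta\,\vv Z\big).
\]
Averaged over the auxiliary variables alone, this has mean zero and variance at most
\[
\kappa^{-1}(p_f+\delta)\Big(\|\vv X\|^2+\delta\sum_d|\omega_d|^2\Big).
\]
Each $\vv x_l(t')$ is chosen before $\eta_u(t')$ occurs. So the terms of $\vv X$ are orthogonal, and $\E\|\vv X\|^2\le p_f\sum_{d\notin\cJ}|\rho(d)|^2$. The second moment for user $u$ is therefore $\lesssim\Psi/M$. Multiplying by $\beta_{ul}$ and summing over $u$ with (\ref{eq:sums}) proves (\ref{eq:f}).

\emph{Step 3: Describing the beamforming gain caused by (\ref{eq:zy}).}
Let $\vv\phi_l(t')=\mm D_l^{1/2}\overline{\vv s(t')}$. For fixed $l$ and $t$, define
\begin{gather*}
\vv\Xi(\vv x)=\sum_{t'\le t}\rho(t-t')\,\vv\phi_l(t')\,\vv x^\dagger\vv w_l(t'),\qquad
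\vv\xi_l(t)=\E_t\big[\vv\Xi(\vv x_l(t))\big],\\
\mm V=\frac Mk\sum_{t'\le t}|\rho(t-t')|^2\,\vv\phi_l(t')\vv\phi_l(t')^\dagger .
\end{gather*}
The decoder knows $\mm V$ before it sees $\vv z(t)$, because $\mm V$ depends only on the uplink inputs. Apply Hadamard's inequality to the Gram matrix of the vectors in this sum. Together with (\ref{eq:sums}) and (\ref{eq:easy}), it gives
\begin{equation}
\label{eq:logdet}
\log\det(\mm I+\mm V)\le\sum_{d\ge0}\log\Big(1+Bp_r\frac{M|\rho(d)|^2}k\Big)\lesssim\Psi .
\end{equation}

Each $\vv\phi_l(t')$ is chosen before $\vv w_l(t')$ occurs. For fixed $\vv p$ and fixed $\|\vv x\|\le1$, successive conditioning therefore gives
\[
\E\exp\Big(2\sqrt{M/k}\,\re\vv p^\dagger\vv\Xi(\vv x)-\vv p^\dagger\mm V\vv p\Big)\le1 .
\]
Following \cite{APS}, we average over $\vv p\sim\CN(\vv0,\mm I)$ and obtain
\[
\E\exp\Big(\frac Mk\,\vv\Xi(\vv x)^\dagger(\mm I+\mm V)^{-1}\vv\Xi(\vv x)-\log\det(\mm I+\mm V)\Big)\le1 .
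\]
Lemma~\ref{lem:net} and Jensen's inequality for $\E_t$ now yield
\begin{equation}
\label{eq:xi}
\E\big[\vv\xi_l(t)^\dagger(\mm I+\mm V)^{-1}\vv\xi_l(t)\big]\le p_f\frac kM\big(16M+4\,\E\log\det(\mm I+\mm V)\big)\lesssim\Psi .
\end{equation}

The third piece of side information is $\tilde{\vv\xi}_l(t)=\vv\xi_l(t)+\vv\zeta'_l(t)$. Note that $\vv\xi_l(t)$ does not depend on the auxiliary variables. The decoder forms $\hat{\vv\xi}_l(t)=\mm V(\mm I+\mm V)^{-1}\tilde{\vv\xi}_l(t)$, whose error is
\[
\vv\xi_l(t)-\hat{\vv\xi}_l(t)=(\mm I+\mm V)^{-1}\vv\xi_l(t)-\mm V(\mm I+\mm V)^{-1}\vv\zeta'_l(t).
\]
Since $(v/(1+v))^2\le\log(1+v)$ for $v\ge0$, the bounds (\ref{eq:logdet}) and (\ref{eq:xi}) give
\begin{equation}
\label{eq:xierr}
\E\|\vv\xi_l(t)-\hat{\vv\xi}_l(t)\|^2\lesssim\Psi .
\end{equation}

\emph{Step 4: The decoder's model.}
We define $\hat{\mm\Sigma}$ as follows. It equals $\mm\Sigma$ between uplink outputs. It is zero between uplink and downlink outputs, and between distinct users. It equals the matrix in (\ref{eq:psd}) on the outputs of user $u$. Then $\hat{\mm\Sigma}\succeq\frac12\mm I$.

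For uplink blocks we take $\vv m_i=\vv b_i$. For the block $\vv z'(t)$ we take
\[
\vv m(t)=\vv\mu(t)-\vv o(t),\qquad\vv\mu(t)=\sum_l\mm D_l^{1/2}\hat{\vv\xi}_l(t).
\]
All the measurability conditions of Lemma~\ref{lem:kl} hold. By (\ref{eq:zz}) and (\ref{eq:zy}), the vector $\vv b_i$ for the block $\vv z'(t)$ is
\[
\vv b(t)=\sum_l\mm D_l^{1/2}\vv\xi_l(t)+\sum_l\mm D_l\,\E_t\Big[\sum_{d\ge1}f_l(t,t-d)\,\vv\eta(t-d)\Big].
\]
Combining (\ref{eq:sums}), (\ref{eq:o}), (\ref{eq:f}), (\ref{eq:xierr}) and Jensen's inequality gives $\E\|\vv b(t)-\vv m(t)\|^2\lesssim L\Psi$.

Two kinds of entries contribute to $\|\mm E\|_F^2$. The entries (\ref{eq:zy}) and their conjugates contribute at most
\[
2\sum_{t,t'}|\rho(t-t')|^2\sum_{u,l}\beta_{ul}^2\,|s_u(t')|^2\,\|\vv x_l(t)\|^2\lesssim nL\sum_{d\ge0}|\rho(d)|^2\lesssim nL\Psi .
\]
The downlink entries contribute
\[
\sum_{t,t',u}\Big|\sum_l\beta_{ul}f_l(t,t')\Big|^2\le B^2M\sum_{l,t,t'}|f_l(t,t')|^2,
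\]
which has mean $\lesssim nL\Psi$ by (\ref{eq:f}). Lemma~\ref{lem:kl} therefore gives
\begin{equation}
\label{eq:total}
\sum_i\E\,D(P_i\|Q_i)\lesssim nL\Psi .
\end{equation}

\emph{Step 5: Counting information.}
Give $\mm\Phi$ to the decoder in advance. In each frame, give it $\vv U_l(t)$, the corrections $\Delta_l(t,t-d)$ and $\tilde{\vv\xi}_l(t)$ for all $l$, and then $\vv z(t)$. We bound $I(W;\vv z(1),\dots,\vv z(n))$ by the chain rule along this sequence. We use the fact that
\[
I(W;X\,|\,Y)\le\E\,D\big(P_{X|\mathcal G}\,\big\|\,Q_{X|Y}\big)
\]
for any kernel $Q_{X|Y}$ and any $\sigma$-field $\mathcal G$ containing $\sigma(W,Y)$. The four kinds of terms are bounded as follows.
\begin{itemize}
\item Each $\vv U_l(t)$ contributes at most $\kappa\log(1+p_f/\delta)\lesssim\Psi$, by the maximum entropy property of the Gaussian law.
\item A random Gaussian integer with second moment $m$ has entropy at most $\log(\pi e(m+1/6))$, as is seen by adding a uniform dither. By (\ref{eq:e}), the correction at lag $d\in\cJ$ thus contributes $\lesssim\log(2+M|\rho(d)|^2/k)$. The sum over $\cJ$ is $\lesssim\Psi$.
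\item For $\tilde{\vv\xi}_l(t)$, use the kernel $\CN(\vv0,\mm I+\mm V)$. The contribution is at most the mean of $\log\det(\mm I+\mm V)+\vv\xi_l(t)^\dagger(\mm I+\mm V)^{-1}\vv\xi_l(t)$, which is $\lesssim\Psi$.
\item For $\vv z(t)$, use the corresponding $Q_i$ translated by $\vv o(t)$. We have $\vv z'-\vv m=\vv z-\vv\mu$, and $\hat{\mm\Sigma}$ does not couple the two directions. So this kernel depends only on earlier downlink outputs and on the side information received so far. Translation preserves relative entropy. Hence these terms together are bounded by (\ref{eq:total}).
\end{itemize}
We conclude that $I(W;\vv z(1),\dots,\vv z(n))\lesssim nL\Psi$. Fano's inequality completes the proof.
\end{IEEEproof}

\section{Capacity Scaling}
\label{sec:scaling}

We now match Theorems~\ref{th:ach} and~\ref{th:upper}. Clarke's model with maximum Doppler frequency $1/T$ per frame is
\[
S(f)=\frac{T}{\pi\sqrt{1-T^2f^2}}\quad(|f|<1/T),\qquad r(d)=J_0(2\pi d/T),
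\]
where $J_0$ is the Bessel function and $S$ is zero elsewhere. We call $T$ the coherence time.

\begin{theorem}
\label{th:clarke}
For Clarke's model, all $M\ge T\ge4$ and all $L\ge1$,
\[
\Cnc\asymp\Cco\asymp\sqrt{MT\log(2+M/T)} .
\]
The constants depend only on $p_f,p_r,b,B$.
\end{theorem}
\begin{IEEEproof}
Let $\ell=\log(2+M/T)$ and $k=\min\{M,\lceil\sqrt{MT\ell}\,\rceil\}$. Since $1\le\ell\le2M/T$, we have
\[
k\ge T,\qquad k\asymp\sqrt{MT\ell},\qquad\log(2+k/T)\asymp\ell .
\]

For the upper bound, take $S_1=\min\{S,k\}$ and $\cJ=\emptyset$. With $x=1-T|f|$, we have $S\le T/\sqrt x$ on the support of $S$. Hence
\[
\sigma^2\le2\int_0^{(T/k)^2}\frac{dx}{\sqrt x}=\frac{4T}k,\qquad
\sum_d|\rho(d)|^2=\int S_1^2\le\frac2T\int_0^1\min\Big\{\frac{T^2}x,k^2\Big\}dx\lesssim T\ell .
\]
Theorem~\ref{th:upper} gives $\Cco\lesssim k+MT\ell/k+\log2M\lesssim k$.

For the lower bound, take $c_d=r(d)$ for $k\le d<N=Ak^2/T$, and $c_d=0$ elsewhere. Here $A$ is a large absolute constant. The standard asymptotics of $J_0$ give $|r(d)|\lesssim\sqrt{T/d}$ for $d\ge1$, and
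\[
r(d)^2=\frac T{2\pi^2d}\Big(1+\sin\frac{4\pi d}T\Big)+O\Big(\frac{T^2}{d^2}\Big)\qquad(d\ge T).
\]
The partial sums of $\sin(4\pi d/T)$ are bounded by $1/\sin(2\pi/T)\le T/4$. Summation by parts and $k\ge T$ then yield
\[
\chi=\|c\|^2=\frac T{2\pi^2}\Big(\log\frac{Ak}T+O(1)\Big)\gtrsim T\ell .
\]
Bounding the norm of a Toeplitz matrix by its row sums, we also have
\[
Q\le\|c\|^2\sum_{|d|<N}|r(d)|\lesssim\chi\sqrt{TN}\lesssim\chi k,\qquad F\lesssim\sum_{d\ge k}\frac{T^2}{d^2}\lesssim\frac{T^2}k .
\]
Thus $\Upsilon(c,k)\lesssim k^2/(MT\ell)+1/\ell^2\lesssim1$, and Theorem~\ref{th:ach} gives $\Cnc\gtrsim k$.
\end{IEEEproof}

\begin{remark}
The scheme gives a constant rate to each of $k\asymp\sqrt{MT\ell}$ users per cell. It uses only pilots that are at least $k$ frames old. The same estimates apply when $k$ and $T$ are fixed. Taking $c_d=r(d)$ for $m\le d<Am$ gives $\Upsilon\lesssim\sqrt m/M+1/m$. With $m\asymp M^{2/3}$, every user has $\SINR_u\gtrsim M^{2/3}$ under average power constraints, for any number of cells. The constants in this case also depend on $k$ and $T$.
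\end{remark}

Next we consider correlation that decays faster than Clarke's.

\begin{theorem}
\label{th:power}
Let $\gamma>1/2$. Suppose that $|r(d)|\le C_1(1+d)^{-\gamma}$ for all $d\ge0$, and that $\sum_{m\le d<2m}|r(d)|^2\ge C_2m^{1-2\gamma}$ for all large $m$, where $C_2>0$. Then, for all large $M$ and all $L\ge1$,
\[
\Cnc\asymp\Cco\asymp M^{1/(2\gamma+1)} .
\]
The constants also depend on $\gamma,C_1,C_2$.
\end{theorem}
\begin{IEEEproof}
Let $k=\lceil M^{1/(2\gamma+1)}\rceil$, and take $c_d=r(d)$ for $k\le d<2k$. Then $\chi=\|c\|^2\gtrsim k^{1-2\gamma}$, $Q\le(\sum_d|c_d|)^2\le k\chi$, and $F\lesssim k^{-2\gamma}\chi$. So $\Upsilon\lesssim k^{2\gamma+1}/M+1\lesssim1$, and $\Cnc\gtrsim k$.

For the upper bound, take $S_2=0$ and $\cJ=\{0,\dots,k-1\}$. The two sums in (\ref{eq:psi}) are bounded by
\[
\sum_{d<k}\log\Big(2+C_1^2\Big(\frac k{1+d}\Big)^{2\gamma}\Big)\lesssim k,\qquad\frac Mk\sum_{d\ge k}|r(d)|^2\lesssim Mk^{-2\gamma}\le k .
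\]
Fix $\gamma'$ with $1/2<\gamma'<\min\{\gamma,1\}$. Then $a\lesssim k^{1-\gamma'}$, so $(1+a^2)\log2M\lesssim k$. Hence $\Psi\lesssim k$.
\end{IEEEproof}

The flat spectrum on $|f|<1/T$, with fixed $T>2$, has $r(d)=\sin(2\pi d/T)/(2\pi d/T)$. It satisfies the hypothesis with $\gamma=1$, so its capacity is of order $M^{1/3}$.

Finally, we drop all assumptions on the form of the decay. Define the \emph{effective training length}
\[
\tau(M)=\max\Big\{k\in\{1,\dots,M\}:\ \sum_{d\ge0}\min\Big\{1,\frac{M|r(d)|^2}k\Big\}\ge k\Big\}.
\]
The value $k=1$ always qualifies, because $r(0)=1$.

\begin{theorem}
\label{th:bounded}
For every bounded spectrum $S$ and all $M,L\ge1$,
\[
\tau(M)\lesssim\Cnc\le\Cco\lesssim\tau(M)\log2M .
\]
The constants also depend on $\sup S$.
\end{theorem}
\begin{IEEEproof}
Let $k=\tau(M)$, and let $c_d=r(d)/(k+M|r(d)|^2)$. Without truncation, this gives
\[
\chi\ge\frac1{2M}\sum_{d\ge0}\min\Big\{1,\frac{M|r(d)|^2}k\Big\}\ge\frac k{2M}.
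\]
Truncate the filter so that $\chi\ge k/(4M)$. Term by term, $k\|c\|^2+MF=\chi$. Also $Q\le\|c\|^2\sup S$. Hence
\[
\Upsilon\le(1+\sup S)\frac{k}{M\chi}\le4(1+\sup S),
\]
which proves the lower bound.

For the upper bound, take $S_2=0$ and note that $\sum_d|r(d)|^2\le\sup S$. If $\tau(M)=M$, the choice $k=M$, $\cJ=\emptyset$ gives $\Psi\lesssim M$. Otherwise take $k=\tau(M)+1$ and $\cJ=\{d\ge0:M|r(d)|^2>k\}$. By the definition of $\tau(M)$,
\[
|\cJ|+\frac Mk\sum_{d\ge0,\,d\notin\cJ}|r(d)|^2<k .
\]
By Cauchy--Schwarz, $a^2\le k\sup S$. Thus $\Psi\lesssim k\log2M$.
\end{IEEEproof}

\begin{remark}
The effective training length is bounded exactly when $r$ has finite support. In that case no protocol exceeds order $\log M$ per cell. For Gauss--Markov fading, $\tau(M)\asymp\log M$. The logarithmic factor in Theorem~\ref{th:bounded} cannot be removed in general. For $S\equiv1$ and $L=1$ we have $\tau(M)=1$, while beamforming to a single user gives a rate of order $\log M$.
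\end{remark}

\section{Conclusion}
\label{sec:conc}

We have determined the order of the downlink capacity of multi-cell TDD systems under Clarke's model and under power-law correlation. For every bounded spectrum, we have determined it within a logarithmic factor. The governing quantity is the tail of the fading autocorrelation, which the independent block model sets to zero. When the tail is polynomial, the capacity per cell grows as a power of the number of antennas. Random pilots and conjugate beamforming attain this growth in networks of any size. Feedback and cooperation improve only the constant.

These are order results for an exactly stationary model with a known spectrum. We have not optimized the constants. The filter for Clarke's model spans order $M\log(2+M/T)$ frames, and the model must remain accurate over that span. Three questions remain open: the leading constant in (\ref{eq:main}), the converse under per-user or average power constraints, and the exact order for large networks with Gauss--Markov fading.

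\end{document}
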